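\documentclass{article}
\usepackage[T1]{fontenc}
\usepackage[margin=.9in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs,float,cite}
\usepackage{algorithm,algpseudocode}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\algrenewcommand\algorithmicrequire{\textbf{Input:}}
\algrenewcommand\algorithmicensure{\textbf{Output:}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\R}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\cH}{\mathcal H}
\newcommand{\cR}{\mathcal R}
\newcommand{\cS}{\mathcal S}
\newcommand{\cP}{\mathcal P}
\newcommand{\cO}{\mathcal O}
\newcommand{\ii}{\mathrm i}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator*{\argmin}{argmin}

\title{The Exact Iteration Complexity of the Classical Proximal ADMM\\ for Linearly Constrained Weakly Convex Composite Problems}
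\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the worst-case iteration complexity of the classical proximal alternating direction method of multipliers (ADMM), which follows every sweep over the blocks with a full multiplier update. The objective is weakly convex and Lipschitz continuous on a compact domain, and a Slater point exists. Every block may be nonsmooth and constrained, and the smooth term may be nonseparable. With parallel updates, or with two groups of blocks, the method comes within distance $\epsilon$ of an exactly feasible $\epsilon$-stationary point in $\Theta(\epsilon^{-3})$ iterations. With three or more sequential groups, and in particular for the multi-block Gauss--Seidel order, the complexity is $\Theta(\epsilon^{-10/3})$. Within the same upper bounds, one final averaging and proximal step produces an $\epsilon$-KKT pair. If the primal--dual iterates themselves must form such a pair, the complexities are $\Theta(\epsilon^{-4})$ and $\Theta(\epsilon^{-6})$. The upper bounds need no multiplier test, damping or rank condition. The lower bounds hold for every constant proximal weight and every constant penalty parameter $c\ge1$.
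\end{abstract}

\section{Introduction}

This article studies the classical proximal ADMM for the problem
\begin{equation}\label{problem}
\min_{x\in\R^n}\{\phi(x):=f(x)+h(x):Ax=b\},\qquad h(x)=\sum_{t=1}^Bh_t(x_t),\quad Ax=\sum_{t=1}^BA_tx_t ,
\end{equation}
where $A:\R^n\to\R^l$ is linear, $f$ is smooth, and each $h_t$ is weakly convex and Lipschitz continuous on its compact convex domain. An iteration of the method minimizes the augmented Lagrangian plus a proximal term once in each block, and then sets $p^k=p^{k-1}+c(Ax^k-b)$. The blocks are divided into $J$ groups. The groups are processed one after another, and the blocks of a group in parallel. Thus $J=1$ is the Jacobi order and $J=B$ is the Gauss--Seidel order.

We use two measures of accuracy:
\begin{align}
\cR(x,p)&:=\dist\bigl(0,\partial\phi(x)+A^*p\bigr)+\|Ax-b\|,\label{def:R}\\
\cS(x)&:=\inf\bigl\{\|x-\hat x\|+\|v\|:\ A\hat x=b,\ v\in\partial\phi(\hat x)+A^*(\R^l)\bigr\}.\label{def:S}
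\end{align}
A pair with $\cR(x,p)\le\epsilon$ is an \emph{$\epsilon$-KKT pair}. The condition $\cS(x)\le\epsilon$ is the usual near-stationarity criterion of weakly convex optimization \cite{DD}, applied to $\phi$ plus the indicator of the feasible set. It asks for a nearby almost stationary point that is \emph{exactly} feasible, and it does not follow from the KKT criterion. For instance, minimize the distance to the line $x_2=\sqrt\epsilon\,x_1$ subject to $x_2=0$. At $x=(\sqrt\epsilon,\epsilon)$ one has $\cR(x,0)=\epsilon$, while $\cS(x)$ is of order $\sqrt\epsilon$.

The known complexity bounds for ADMMs on this class modify the multiplier update. Kong and Monteiro \cite{KM} damp it, and the methods in \cite{MGMS,MMS} perform it only when a test succeeds. Whether the full update at every iteration can be justified is raised explicitly in the introduction of \cite{MGMS}, and answered there only in part.

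\paragraph{Contributions.}
We answer this question and find the exact exponents. The table gives the worst-case number of iterations for the best constant choice of the penalty parameter $c\ge1$ and the proximal weight $\tau\ge0$.
\begin{center}
\begin{tabular}{lcc}
\toprule
Update order & $\cS(x^k)\le\epsilon$ & $\cR(x^k,p^k)\le\epsilon$\\
\midrule
$J\le2$ (Jacobi, two blocks, or two groups) & $\Theta(\epsilon^{-3})$ & $\Theta(\epsilon^{-4})$\\
$J\ge3$ (e.g., Gauss--Seidel with $B\ge3$) & $\Theta(\epsilon^{-10/3})$ & $\Theta(\epsilon^{-6})$\\
\bottomrule
\end{tabular}
\end{center}
The analysis has the following consequences.
\begin{itemize}
\item \emph{Multiplier tests and damping are unnecessary.} The multipliers become uniformly bounded without any safeguard. After one final averaging and proximal step, the Jacobi method returns an $\epsilon$-KKT pair in $\cO(\epsilon^{-3})$ iterations, and also a point with $\cS\le\epsilon$. The bound of \cite{MMS} is $\cO(B^2\epsilon^{-3})$ and concerns the KKT criterion only. Ours has no explicit dependence on $B$ for the separable problems considered there.
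\item \emph{The original two-block ADMM is covered.} If $B=2$ and $A_1,A_2$ are injective, no proximal term is needed. This includes Douglas--Rachford splitting for two nonsmooth weakly convex functions.
\item \emph{Sequential updates are worse than parallel ones in the worst case.} The exponent changes exactly when a third sequential group appears. With three groups, no proximal weight guarantees convergence, even on convex problems.
\end{itemize}

\paragraph{Related works.}
Most analyses of nonconvex ADMM bound the multiplier increments through a smooth unconstrained last block whose matrix has a large enough range; see, e.g., \cite{WYZ,MM}. Nonconvex Douglas--Rachford theory likewise assumes that one function is smooth \cite{LP,TP}. Without such a block, Zhang and Luo \cite{ZL} treat polyhedral constraints with a small dual stepsize and an averaged proximal center, and Sun and Sun \cite{SS} use a dual descent step. The closest works are \cite{KM,MGMS,MMS}, which obtain $\cO(\epsilon^{-3})$ KKT bounds under Slater's condition with the modifications described above. Full multiplier updates are analyzed in \cite{KMM} for a proximal augmented Lagrangian method, whose subproblems couple all blocks. Atenas and Solodov \cite{AS} prove asymptotic results for splitting methods with vanishing stepsizes and locally Lipschitz terms.

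For convex problems, the proximal Jacobi and two-group methods converge \cite{DLPY,HYb}, whereas the three-block Gauss--Seidel method without proximal terms can diverge \cite{CHYY}.

Our lower bounds concern the classical method, not all algorithms. Accelerated penalty and regularized augmented Lagrangian methods reach the KKT criterion in $\tilde\cO(\epsilon^{-5/2})$ steps on related classes \cite{LMX,LDHC}. Paper \cite{LDHC} also proves tight bounds for a family of regularized methods with moving centers. For the counterpart of $\cS$ in smooth nonconvex--concave minimax problems, $\epsilon^{-3}$ is the optimal order among all deterministic first-order methods \cite{PZL}.

\paragraph{Structure of the Paper.}
Section~\ref{sec:prelim} describes one iteration. Section~\ref{sec:main} states the algorithm and the results. Section~\ref{sec:prop} bounds the multipliers, Section~\ref{sec:upper} proves the main upper bound, and Section~\ref{sec:lower} proves the lower bounds. Section~\ref{sec:conclusion} contains closing remarks, and Appendix~\ref{app} contains two auxiliary lemmas.

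\subsection{Notation, Definitions, and Basic Facts}

Norms are Euclidean, $\log$ has base two, and $\Delta a^k:=a^k-a^{k-1}$ for any sequence. For a positive semidefinite $M$, let $\|a\|_M^2:=\ip{a}{Ma}$, so that
\begin{equation}\label{polar}
2\ip{a}{M(a-a')}=\|a\|_M^2-\|a'\|_M^2+\|a-a'\|_M^2 .
\end{equation}
A proper closed function $\chi$ is $\mu$-weakly convex if $\chi+\frac\mu2\|\cdot\|^2$ is convex. Its subdifferential is $\partial\chi(x):=\partial(\chi+\frac\mu2\|\cdot\|^2)(x)-\mu x$. For $g\in\partial\chi(x)$, $g'\in\partial\chi(x')$ and every $u$,
\begin{equation}\label{wc}
\chi(u)\ge\chi(x)+\ip{g}{u-x}-\tfrac\mu2\|u-x\|^2,\qquad \ip{g-g'}{x-x'}\ge-\mu\|x-x'\|^2 .
\end{equation}
For a convex combination $\bar x=\sum_j\lambda_jx^j$, Jensen's inequality gives
\begin{equation}\label{jensen}
\chi(\bar x)\le\sum_j\lambda_j\chi(x^j)+\frac\mu2\sum_j\lambda_j\|x^j-\bar x\|^2 .
\end{equation}

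\section{Preliminaries}\label{sec:prelim}

This section describes an iteration of the method and the accuracy required in its subproblems.

\subsection{An Overview of the Classical Proximal ADMM}

Let $\mathcal L_c(x;p):=\phi(x)+\ip{p}{Ax-b}+\frac c2\|Ax-b\|^2$, and fix an ordered partition of $\{1,\ldots,B\}$ into $J$ nonempty groups. Let $\cP(t)$ be the set of blocks $j\ne t$ that lie in the group of $t$ or in a later group. Denote by $x^{k,t}(u)$ the point whose $t$-th block is $u$, whose blocks in $\cP(t)$ are those of $x^{k-1}$, and whose other blocks are those of $x^k$. The $k$-th iteration is
\begin{align}
x_t^k&\approx\argmin_u\Bigl\{\mathcal L_c\bigl(x^{k,t}(u);p^{k-1}\bigr)+\frac\tau2\|u-x_t^{k-1}\|^2\Bigr\},\qquad t=1,\ldots,B,\label{xstep}\\
p^k&=p^{k-1}+c(Ax^k-b).\label{pstep}
\end{align}
The weight $\tau$ is the reciprocal of the prox stepsize used in \cite{KM,MGMS,MMS}.

\subsection{Inexact Solution Criterion for the Block Subproblems}

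Write $d^k:=\Delta x^k$ and $\pi^k:=\Delta p^k=c(Ax^k-b)$, and fix $\bar\sigma\ge0$. We accept $x_t^k$ if the objective in \eqref{xstep} has a subgradient at $x_t^k$ of norm at most $\bar\sigma\|d_t^k\|$. Define $U$ by $(Ud)_t:=A_t^*\sum_{j\in\cP(t)}A_jd_j$. Since $Ax^{k,t}(x_t^k)=Ax^k-\sum_{j\in\cP(t)}A_jd_j^k$, the criterion gives
\begin{equation}\label{incl}
v^k:=e^k-(\tau I-cU)d^k\in\partial\phi(x^k)+A^*p^k,\qquad\|e^k\|\le\hat L\|d^k\|.
\end{equation}
Here $e_t^k$ is the accepted subgradient plus $\nabla_tf(x^k)-\nabla_tf(x^{k,t}(x_t^k))$. If $\nabla f$ is $L$-Lipschitz, we may take $\hat L=\bar\sigma+\sqrt BL$. If $f$ is separable, we may take $\hat L=\bar\sigma$.

The upper bounds use only \eqref{pstep} and \eqref{incl}. They therefore also cover the variant that linearizes $f$ at $x^{k-1}$, for which $\hat L=\bar\sigma+L$.

\section{Algorithm and Main Results}\label{sec:main}

We make the following assumptions.
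\begin{enumerate}
\item[(A1)] Each $h_t$ is proper, closed and $m$-weakly convex, with compact convex domain $\cH_t$. The function $\phi$ is $G$-Lipschitz on $\cH:=\cH_1\times\cdots\times\cH_B$.
\item[(A2)] The function $f$ is differentiable on a neighborhood of $\cH$, and $\nabla f$ is $L$-Lipschitz on $\cH$.
\item[(A3)] $A\ne0$, and $\cH$ contains a closed ball of radius $\bar d>0$ whose center $x^\circ$ satisfies $Ax^\circ=b$.
\end{enumerate}
Then $\phi$ is $\mu$-weakly convex with $\mu:=m+L$. Let $D_\cH$ be the diameter of $\cH$ and $\nu$ the smallest positive singular value of $A$. The class of \cite{MMS} is included: its continuously differentiable weakly convex block terms can be absorbed into the $h_t$.

\subsection{The Method and Its Iteration Complexity}

We take $c$ to be a positive integer and consider three regimes, each with a time scale $T$:
\begin{enumerate}
\item[(R1)] $J\le2$, $\tau=2\|A\|^2c$, and $T:=c$;
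\item[(R2)] $B=J=2$, the maps $A_1,A_2$ are injective, $\tau=0$, and $T:=c$;
\item[(R3)] $J$ is arbitrary, $\tau=c^2$, and $T:=c^2$.
\end{enumerate}
Let $\tilde A_jx$ be the sum of $A_tx_t$ over the $j$-th group, with $\tilde A_2=0$ if $J=1$. Set $F:=\tilde A_2$ in (R1) and (R2), and $F:=0$ in (R3). Finally, define
\[
q^k:=p^k-cFd^k .
\]
In particular, $q^k=p^k$ for the Jacobi order and in (R3).

\begin{algorithm}[H]
\caption{Classical proximal ADMM with a final averaging step}\label{alg}
\begin{algorithmic}[1]
\Require $x^0\in\cH$, $p^0\in A(\R^n)$, $(c,\tau,T)$ as in (R1), (R2) or (R3), an integer $K\ge T$, and $\gamma\ge1$
\Ensure $(x^i,\bar x,z,\bar q)$
\For{$k=1,\ldots,3K$}
\State compute $(x^k,p^k)$ by \eqref{xstep} and \eqref{pstep}
\EndFor
\State choose $i\in\{K+1,\ldots,2K\}$ minimizing $\Omega_i:=\frac1T\sum_{k=i+1}^{i+T}\|x^k-x^i\|^2$
\State $(\bar x,\bar q)\gets\frac1T\sum_{k=i+1}^{i+T}(x^k,q^k)$\label{ln:avg}
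\State $z\gets\argmin_u\{h(u)+\ip{\nabla f(\bar x)+A^*\bar q}{u}+\frac\gamma2\|u-\bar x\|^2\}$\label{ln:prox}\Comment{separable over the blocks}
\end{algorithmic}
\end{algorithm}

The last three lines only extract a certificate from the trajectory. They do not influence the iterates.

In the upper bounds, $a\lesssim a'$ means $a\le Ca'$. Here $C$, which may change from line to line, depends only on the \emph{data}
\[
m,\ L,\ \hat L,\ G,\ D_\cH,\ \bar d,\ \nu,\ \|A\|,\ \|U\|,\ \gamma,\ P_0,
\]
and, in (R2), on the smallest singular values of $A_1$ and $A_2$. The number $P_0$ is such that $\|p^0\|\le P_0T$; one may simply take $p^0=0$. When $J\le2$ we have $\|U\|\le3\|A\|^2$. No constant depends on $c$, $K$ or the dimensions.

\begin{proposition}\label{prop:stable}
There are constants $\bar c\ge2$ and $\bar C\ge1$, depending only on the data, such that the following statements hold in each regime whenever $c\ge\bar c$ and $K\ge\bar CT\log T$:
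\begin{itemize}
\item[(a)] for every $k\ge K$, we have $\|p^k\|+\|q^k\|+T\|d^k\|\lesssim1$;
\item[(b)] $\displaystyle\frac1K\sum_{k=K+1}^{2K}\cR(x^k,p^k)^2\lesssim\frac TK+\frac1c$.
\end{itemize}
\end{proposition}

The main theorem replaces the term $1/c$ by the much smaller $1/(cT)$.

\begin{theorem}\label{thm:upper}
Let $\gamma\ge2m$, and set $\Gamma:=T/K+1/(cT)$. Under the conditions of Proposition~\ref{prop:stable}, with $\bar c$ enlarged if necessary, the following statements hold:
\begin{itemize}
\item[(a)] $\frac1K\sum_{k=K+1}^{2K}\cS(x^k)^2\lesssim\Gamma$, and the selected iterate satisfies $\cS(x^i)^2\lesssim\Gamma$;
\item[(b)] $\cR(z,\bar q)\le\|\nabla f(z)-\nabla f(\bar x)+\gamma(\bar x-z)\|+\|Az-b\|\lesssim\sqrt\Gamma$;
\item[(c)] if $h$ is convex, then $v:=\gamma(\bar x-z)$ satisfies, for some $\varepsilon\ge0$,
\[
v\in\nabla f(\bar x)+\partial_\varepsilon h(\bar x)+A^*\bar q,\qquad\|v\|^2+\varepsilon\lesssim\Gamma,\qquad\|A\bar x-b\|\lesssim\frac1{cT},
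\]
where $\partial_\varepsilon$ is the $\varepsilon$-subdifferential of convex analysis.
\end{itemize}
\end{theorem}

These results are proved in Sections~\ref{sec:prop} and~\ref{sec:upper}. We make two comments. First, statement (c) uses the solution concept of \cite{MMS}, namely $\|v\|^2+\varepsilon\le\rho^2$ and $\|A\bar x-b\|\le\eta$. In (R1), it is met after $\cO(c(\rho^{-2}+\log c))$ iterations with $c=\Theta(\max\{\rho^{-1},\eta^{-1/2}\})$. For smooth $f$ and $\eta\ll\rho$, this improves on the order $\rho^{-2}\eta^{-1}$ obtained in \cite{MMS}. Second, (R2) also covers any proximal weight that is independent of $c$, since $\tau d^k$ can then be absorbed into $e^k$.

\begin{corollary}[Iteration complexity]\label{cor}
Let $\epsilon\in(0,1)$ and $p^0=0$. Set $(a_1,a_2):=(3,4)$ in (R1) and (R2), and $(a_1,a_2):=(10/3,6)$ in (R3).
\begin{itemize}
\item[(a)] For suitable inputs, $\cS(x^i)\le\epsilon$ and $\cR(z,\bar q)\le\epsilon$ after $\cO(\epsilon^{-a_1})$ iterations.
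\item[(b)] For suitable $c$, some $k=\cO(\epsilon^{-a_2})$ satisfies $\cR(x^k,p^k)\le\epsilon$.
\item[(c)] An $\epsilon$-KKT pair can be found in $\cO(\epsilon^{-a_1})$ iterations without knowing any problem constant, except $\|A\|$ in (R1).
\end{itemize}
\end{corollary}

\begin{proof}
(a) Take $K=cT^2$, so that $\Gamma=2/(cT)$. Let $c$ be a large multiple of $\epsilon^{-1}$ if $T=c$, and of $\epsilon^{-2/3}$ if $T=c^2$.

(b) Take $K=cT$, and let $c$ be a large multiple of $\epsilon^{-2}$.

(c) Run Algorithm~\ref{alg} in stages with $c=2,4,8,\ldots$ and $K=cT^2$, starting each stage from the last primal--dual iterate of the previous one. Execute line~\ref{ln:prox} for $\gamma=1,2,4,\ldots,c$, accepting any stationary point if that subproblem is not strongly convex. Stop when the computable middle expression in Theorem~\ref{thm:upper}(b), which always bounds $\cR(z,\bar q)$, is at most $\epsilon$.

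By \eqref{crude} below, a single $P_0$ serves all stages. In all late stages, one trial $\gamma$ lies between $\max\{1,2m\}$ and twice that number. Hence the procedure stops once $c$ has the order used in (a). The stage lengths grow geometrically, which proves the claim.
\end{proof}

\subsection{Matching Lower Bounds}

Fix $B\ge2$ and an update order. Call an instance \emph{normalized} if it has the following properties:
\begin{itemize}
\item $f$ is separable with $L\le1/2$, each $h_t$ is convex, and each $\cH_t$ is the closed unit ball;
\item $b=0$, and $A_t^*A_t\succeq I$ for all $t$;
\item $G$, $\|A\|$, $\|U\|$ and $1/\nu$ are at most a fixed absolute constant.
\end{itemize}
Such instances satisfy (A1)--(A3) with $x^\circ=0$ and $\bar d=1$. For $c\ge1$ their block subproblems are strongly convex, so the exact method has a unique trajectory.

\begin{theorem}\label{thm:lower}
Set $(a_1,a_2):=(3,4)$ if $J\le2$, and $(a_1,a_2):=(10/3,6)$ if $J\ge3$. There is an absolute constant $C_0$ with the following property. Let $c\ge1$, $\tau\ge0$ and $0<\epsilon\le1/C_0$. For each statement below, there are a normalized instance and $x^0\in\cH$ such that the exact iteration \eqref{xstep}--\eqref{pstep} with $p^0=0$ satisfies that statement:
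\begin{itemize}
\item[(a)] $\cS(x)>\epsilon$ for every $x\in\conv\{x^k:k\le\epsilon^{-a_1}/C_0\}$;
\item[(b)] $\cR(x^k,p^k)>\epsilon$ for every $k\le\epsilon^{-a_2}/C_0$;
\item[(c)] (when $J\ge3$) $\phi$ is convex and $\inf_k\cS(x^k)>0$.
\end{itemize}
\end{theorem}

The proof is in Section~\ref{sec:lower}. Statement (a) shows that no averaging of the iterates can improve $a_1$. In (c), the matrix $A$ does not depend on $(c,\tau)$. The proof also shows that, for $J\ge3$, the residual $\cR(x^k,p^k)^2$ can stay above a multiple of $\max\{1/c,\,c/(c+\tau)\}$ forever. Thus a proximal weight independent of $c$, as in \cite{KM}, cannot make the worst-case residual of the iterates tend to zero once the damping is removed.

\section{Proof of Proposition~\ref{prop:stable}}\label{sec:prop}

The usual descent argument must pay $\|\pi^k\|^2/c$ for each multiplier update. We instead sum by parts, which turns this cost into the product of a multiplier and a \emph{second} difference of the iterates. Weak convexity controls the second differences, and (A3) controls the multipliers. Throughout, $c$ is larger than a constant depending on the data. Note that $c\le T$ in all regimes.

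\begin{lemma}\label{lem:split}
There are a positive semidefinite $M_0$ and a skew-symmetric $N$ such that $M:=M_0+cF^*F$ satisfies $\tau I-cU=M+N-cA^*F$ and, for all $u\in\R^n$,
\begin{equation}\label{split}
\|M\|\lesssim T,\qquad\|Nu\|\lesssim\|u\|_{M_0},\qquad T\|u\|^2\lesssim\|u\|_M^2+c\|Au\|^2 .
\end{equation}
In (R1) and (R3), we also have $cF^*F\preceq M_0$.
\end{lemma}

\begin{proof}
Let $\Lambda$ be the block diagonal matrix with blocks $A_t^*A_t$. In (R1) and (R2),
\[
U=\tilde A_1^*\tilde A_1+\tilde A_2^*\tilde A_2-\Lambda+\tilde A_1^*\tilde A_2,\qquad F^*F-A^*F=-\tilde A_1^*\tilde A_2 .
\]
So the identity holds with $N:=0$ and $M_0:=\tau I-c(\tilde A_1^*\tilde A_1+\tilde A_2^*\tilde A_2-\Lambda)$. In (R1), we have $M_0\succeq c\|A\|^2I\succeq cF^*F$, and \eqref{split} follows. In (R2), we have $M_0=0$ and $\|u\|_M^2=c\|A_2u_2\|^2$, so \eqref{split} follows from injectivity.

In (R3), take $M_0:=c^2I-\frac c2(U+U^*)$ and $N:=-\frac c2(U-U^*)$. For $c\ge2\|U\|$ we have $M_0\succeq\frac12c^2I$ and $\|N\|\le c\|U\|$, which gives \eqref{split}.
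\end{proof}

With this splitting, \eqref{incl} reads
\begin{equation}\label{g}
g^k:=e^k-(M+N)d^k-A^*q^k\in\partial\phi(x^k).
\end{equation}
For all $d\in\R^n$ and $\pi\in\R^l$, we have the identity
\begin{equation}\label{square}
\|d\|_M^2+\tfrac1c\|\pi\|^2-2\ip{Fd}{\pi}=\|d\|_{M_0}^2+\tfrac1c\|\pi-cFd\|^2 .
\end{equation}
Define $w^k:=\pi^k-cFd^k=q^k-p^{k-1}$ and $s^k:=p^k+p^{k-1}$, and let
\begin{align*}
E_k&:=\|d^k\|_M^2+\tfrac1c\|\pi^k\|^2, & D_k&:=\|d^k\|_{M_0}^2+\tfrac1c\|w^k\|^2,\\
X_k&:=T\|d^k\|^2+\tfrac1c\|\pi^k\|^2, & Y_k&:=X_k+\tfrac1{cT}\|p^k\|^2 .
\end{align*}
For $k\ge2$, let $Z_k:=\|d^k\|^2+\|d^{k-1}\|^2$, and note that $cAd^k=\Delta\pi^k$.

\begin{lemma}\label{lem:compare}
For $k\ge1$, we have $\frac1c\|w^k\|^2\le2E_k\lesssim X_k$ and $\|v^k\|^2\lesssim TX_k$. For $k\ge2$, we have
\begin{equation}\label{compare}
X_k\lesssim E_k+E_{k-1},\qquad E_k\lesssim D_k+Z_k .
\end{equation}
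\end{lemma}

\begin{proof}
The first assertions follow from the definitions and \eqref{incl}. The first bound in \eqref{compare} follows from \eqref{split} with $u=d^k$. In (R1) and (R3), the inequalities $\|\pi^k\|^2\le2\|w^k\|^2+2c^2\|Fd^k\|^2$ and $cF^*F\preceq M_0$ give $E_k\le4D_k$.

In (R2), identity \eqref{square} gives $E_k=D_k+2\ip{A_2d_2^k}{\pi^k}$. The second block of \eqref{incl} is $e_2^k-\nabla_2f(x^k)-A_2^*p^k\in\partial h_2(x_2^k)$. Applying the second inequality in \eqref{wc} to $h_2$ at iterations $k$ and $k-1$ yields $\ip{A_2d_2^k}{\pi^k}\lesssim Z_k$.
\end{proof}

All multipliers lie in $A(\R^n)$. Hence Lemma~\ref{lem:slater}(a) gives
\begin{equation}\label{slaterk}
\bar d\nu\|p^k\|+\tfrac1c\ip{p^k}{\pi^k}\le D_\cH(G+\|v^k\|).
\end{equation}
If $\|p^k\|\ge\|p^{k-1}\|$, the inner product is nonnegative. Also $\|v^k\|\lesssim T$, because $\|d^k\|\le D_\cH$. By induction,
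\begin{equation}\label{crude}
\|p^k\|\le\max\{\|p^0\|,CT\}\qquad\forall k\ge0 .
\end{equation}
This crude bound holds for every $c\ge1$, with $C$ independent of $P_0$ and $\gamma$.

Part (a) of the next lemma is a weakly convex version of the monotonicity of successive differences, which is known for convex ADMM \cite{HYa,DLPY}.

\begin{lemma}\label{lem:three}
Let $\Psi_k:=\phi(x^k)+\frac1c\bigl(\ip{p^k}{\pi^k}-\ip{w^k}{s^k}\bigr)$. For every $k\ge2$:
\begin{itemize}
\item[(a)] $E_k-E_{k-1}+\frac1c\|\Delta w^k\|^2\le CZ_k$;
\item[(b)] $\Psi_k-\Psi_{k-1}+D_k\le CZ_k+\frac1c\|\Delta w^k\|\,\|s^{k-1}\|$;
\item[(c)] $\frac{2}{3c\bar d\nu}\bigl(\|p^k\|^3-\|p^{k-1}\|^3\bigr)+\|p^k\|^2\le C(1+TX_k)$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) We have $\Delta q^k=\pi^k-cF\Delta d^k$ and $cAd^k=\Delta\pi^k$. By \eqref{wc} and \eqref{g}, followed by \eqref{polar} and \eqref{square},
\begin{align*}
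-\mu\|d^k\|^2\le\ip{\Delta g^k}{d^k}
&=\ip{\Delta e^k-N\Delta d^k}{d^k}-\ip{M\Delta d^k}{d^k}-\tfrac1c\ip{\pi^k}{\Delta\pi^k}+\ip{F\Delta d^k}{\Delta\pi^k}\\
&=\ip{\Delta e^k-N\Delta d^k}{d^k}-\tfrac12(E_k-E_{k-1})-\tfrac12\|\Delta d^k\|_{M_0}^2-\tfrac1{2c}\|\Delta w^k\|^2 .
\end{align*}
Now use $\ip{\Delta e^k}{d^k}\lesssim Z_k$ and the bound $|\ip{N\Delta d^k}{d^k}|\le\frac12\|\Delta d^k\|_{M_0}^2+C\|d^k\|^2$, which follows from \eqref{split}.

(b) By \eqref{wc}, we have $\phi(x^k)-\phi(x^{k-1})-\ip{g^k}{d^k}\le\frac\mu2\|d^k\|^2$. Since $N$ is skew-symmetric, $cFd^k=\pi^k-w^k$ and $q^k=p^{k-1}+w^k$,
\[
-\ip{g^k}{d^k}=-\ip{e^k}{d^k}+\|d^k\|_{M_0}^2+\tfrac1c\Bigl[\|\pi^k-w^k\|^2+\ip{p^{k-1}+w^k}{\Delta\pi^k}\Bigr].
\]
Moreover, $\ip{p^{k-1}}{\Delta\pi^k}=\Delta\ip{p^k}{\pi^k}-\|\pi^k\|^2$ and $\pi^k+\pi^{k-1}=\Delta s^k$. The bracket therefore equals
\[
\|w^k\|^2+\Delta\ip{p^k}{\pi^k}-\ip{w^k}{\Delta s^k}
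=\|w^k\|^2+\Delta\bigl(\ip{p^k}{\pi^k}-\ip{w^k}{s^k}\bigr)+\ip{\Delta w^k}{s^{k-1}},
\]
and (b) follows.

(c) Multiply \eqref{slaterk} by $\|p^k\|/(\bar d\nu)$. By the convexity of $a\mapsto a^3$ on $\R_+$,
\[
\|p^k\|\ip{p^k}{\pi^k}\ge\|p^k\|^2\bigl(\|p^k\|-\|p^{k-1}\|\bigr)\ge\tfrac13\bigl(\|p^k\|^3-\|p^{k-1}\|^3\bigr).
\]
The resulting right-hand side is at most $\frac12\|p^k\|^2+C(1+\|v^k\|^2)$. Lemma~\ref{lem:compare} completes the proof.
\end{proof}

\begin{lemma}\label{lem:interval}
There is a constant $C_1$, depending only on the data, such that for all $1\le i<j$,
\begin{equation}\label{interval}
TE_j+\sum_{k=i+1}^jY_k\le C_1\Bigl(1+TY_i+\frac{j-i}{cT}\Bigr).
\end{equation}
\end{lemma}

\begin{proof}
Unmarked sums run over $k=i+1,\ldots,j$. Set $W:=TY_i+\sum X_k$. Then $E_i+\sum Z_k\lesssim W/T$, and summing Lemma~\ref{lem:three}(a) gives
\begin{equation}\label{sumA}
E_i+E_j+\frac1c\sum\|\Delta w^k\|^2\lesssim\frac WT .
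\end{equation}
By \eqref{crude}, we have $\|p^i\|^3/c\lesssim T\|p^i\|^2/c\le TW$. Also, each of $\|p^i\|^2$ and $\sum_{k=i}^j\|\pi^k\|^2$ is at most $cW\le TW$. Summing Lemma~\ref{lem:three}(c) and using $s^k=2p^k-\pi^k$, we obtain
\begin{equation}\label{sumC}
\sum_{k=i}^j\bigl(\|p^k\|^2+\|s^k\|^2\bigr)\lesssim j-i+TW .
\end{equation}
Next, $|\phi(x^i)-\phi(x^j)|\le GD_\cH$ and $|\Psi_k-\phi(x^k)|\lesssim(\|p^k\|+\|s^k\|)\sqrt{E_k/c}$. Sum Lemma~\ref{lem:three}(b), and apply the Cauchy--Schwarz inequality with \eqref{sumA} and \eqref{sumC}. This gives
\[
\sum D_k\lesssim1+\frac WT+\sqrt{\frac WT}\sqrt{\frac{j-i+TW}{c}}\lesssim1+\frac W{\sqrt c}+\sqrt{\frac{W(j-i)}{cT}} .
\]
By \eqref{compare}, we have $\sum X_k\lesssim W/T+\sum D_k$. Therefore
\[
W\lesssim1+TY_i+\frac W{\sqrt c}+\sqrt{\frac{W(j-i)}{cT}} .
\]
For large $c$, the term $W/\sqrt c$ is absorbed by the left-hand side. Young's inequality then yields $W\lesssim1+TY_i+(j-i)/(cT)$. Substituting this bound into \eqref{sumA} and \eqref{sumC} proves \eqref{interval}.
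\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:stable}]
(a) Let $n_0:=\lceil2C_1T\rceil$ and $i_0:=1$. Given $i_r$, let $i_{r+1}$ minimize $Y_k$ over $i_r<k\le i_r+n_0$. By \eqref{interval},
\[
TY_{i_{r+1}}\le\tfrac12TY_{i_r}+C .
\]
Compactness of $\cH$ and \eqref{crude} give $TY_1\lesssim T^2$. Hence $TY_{i_r}\lesssim1$ for every $r\ge r_0:=\lceil2\log T\rceil$.

Every $j>i_{r_0}$ lies in $(i_r,i_r+n_0]$ for some $r\ge r_0$, so \eqref{interval} gives $TE_j\lesssim1$. By \eqref{compare}, we have $TX_k\lesssim1$ for all $k\ge i_{r_0}+2$, and this threshold is at most $\bar CT\log T$. For these $k$,
\[
T\|d^k\|\lesssim1,\qquad\|v^k\|\lesssim1,\qquad\|\pi^k\|/c\lesssim(cT)^{-1/2}.
\]
For large $c$ we thus have $\|\pi^k\|/c\le\bar d\nu/2$, and \eqref{slaterk} gives $\|p^k\|\lesssim1$. Since $c\|d^k\|\lesssim1$, we also have $\|q^k\|\lesssim1$.

(b) We have just shown that $TY_K\lesssim1$. Moreover, $\cR(x^k,p^k)\le\|v^k\|+\|\pi^k\|/c\lesssim\sqrt{TY_k}$. Apply \eqref{interval} with $(i,j)=(K,2K)$.
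\end{proof}

\section{Proof of Theorem~\ref{thm:upper}}\label{sec:upper}

The iterates may keep oscillating, which causes the term $1/c$ in Proposition~\ref{prop:stable}(b). We show that the \emph{amplitude} of the primal oscillation is only of order $(cT)^{-1/2}$ in mean square. A window of small amplitude then provides a stationarity certificate. Proposition~\ref{prop:stable}(a) is used throughout.

\begin{lemma}\label{lem:fejer}
For every $k>K$ and $u\in\cH$,
\begin{align*}
\phi(x^k)-\phi(u)\le{}&\ip{q^k}{Au-b}+\tfrac12\bigl(\|x^{k-1}-u\|_M^2-\|x^k-u\|_M^2\bigr)\\
&+\tfrac1{2c}\bigl(\|p^{k-1}\|^2-\|p^k\|^2\bigr)+C\|x^k-u\|^2+\tfrac C{cT}.
\end{align*}
\end{lemma}

\begin{proof}
By \eqref{wc}, we have $\phi(x^k)-\phi(u)\le\ip{g^k}{x^k-u}+\frac\mu2\|x^k-u\|^2$. Since $A(x^k-u)=\pi^k/c-(Au-b)$, relations \eqref{g}, \eqref{polar} and \eqref{square} give
\begin{align*}
\ip{g^k}{x^k-u}={}&\ip{q^k}{Au-b}+\tfrac12\bigl(\|x^{k-1}-u\|_M^2-\|x^k-u\|_M^2\bigr)+\tfrac1{2c}\bigl(\|p^{k-1}\|^2-\|p^k\|^2\bigr)\\
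&+\ip{e^k-Nd^k}{x^k-u}-\tfrac12D_k .
\end{align*}
By \eqref{split} and Young's inequality, the second line is at most $C\|x^k-u\|^2+C\|d^k\|^2$. Finally, $\|d^k\|^2\lesssim T^{-2}\le(cT)^{-1}$.
\end{proof}

The next proof compares the iterates with their exponential moving average. Such an average is part of the algorithm in \cite{ZL}. Here it is used only in the analysis.

\begin{lemma}[Amplitude bound]\label{lem:amplitude}
We have $\frac1K\sum_{i=K+1}^{2K}\Omega_i\lesssim\Gamma$.
\end{lemma}

\begin{proof}
Let $\theta:=\beta/T$, where the constant $\beta\ge1$ is chosen below and $c\ge\beta$. Until then, the constants do not depend on $\beta$. Set $y^K:=x^\circ$ and, for $k>K$,
\[
r^k:=x^k-y^{k-1},\qquad y^k:=y^{k-1}+\theta r^k\in\cH .
\]
Define $\tilde p^K:=p^K$ and $\tilde p^k:=(1-\theta)\tilde p^{k-1}+\theta p^{k-1}$. Induction gives $Ay^k-b=\frac\theta c(p^k-\tilde p^k)$. Since the multipliers are bounded,
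\begin{equation}\label{yfeas}
\|Ay^k-b\|\lesssim\theta/c,\qquad\|Ar^k\|\lesssim1/c .
\end{equation}
By \eqref{jensen} and the identity $x^k-y^k=(1-\theta)r^k$,
\[
\frac{\phi(y^k)-\phi(y^{k-1})}\theta\le\phi(x^k)-\phi(y^{k-1})+\frac\mu2\|r^k\|^2,\qquad\|x^k-y^k\|_M^2\le(1-\theta)\|r^k\|_M^2 .
\]
Combine these relations with Lemma~\ref{lem:fejer} for $u=y^{k-1}$. The potential
\[
V_k:=\frac{\phi(y^k)}\theta+\frac12\|x^k-y^k\|_M^2+\frac{\|p^k\|^2}{2c}
\]
then satisfies
\[
V_k-V_{k-1}\le-\frac\theta2\|r^k\|_M^2+C\|r^k\|^2+\frac{C\beta}{cT}.
\]
By \eqref{split} and \eqref{yfeas}, we have $\|r^k\|_M^2\ge T\|r^k\|^2/C'-C'/c$ for a constant $C'\ge1$. Fix $\beta:=2C'(C+1)$. Then $V_k-V_{k-1}+\|r^k\|^2\lesssim1/(cT)$. Since $V_K-V_{3K}\lesssim T$, summation gives
\begin{equation}\label{rsum}
\sum_{k=K+1}^{3K}\|r^k\|^2\lesssim T+\frac K{cT}=K\Gamma .
\end{equation}
For $K<i<k\le i+T$, we have $x^k-x^i=r^k-r^i+\theta\sum_{j=i}^{k-1}r^j$. By the Cauchy--Schwarz inequality,
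\[
\Omega_i\lesssim\|r^i\|^2+\frac1T\sum_{j=i}^{i+T}\|r^j\|^2 .
\]
Sum over $K<i\le2K$, and use $T\le K$ and \eqref{rsum}.
\end{proof}

\begin{lemma}[Window certificate]\label{lem:window}
Let $K<i\le2K$ be arbitrary. Define $(\bar x,\bar q)$ as in line~\ref{ln:avg} of Algorithm~\ref{alg}, and set $\delta_i:=\Omega_i+1/(cT)$. Then $\|\bar q\|\lesssim1$, $\|A\bar x-b\|\lesssim1/(cT)$, $\|\bar x-x^i\|^2\le\Omega_i$, and
\begin{equation}\label{cert}
\phi(\bar x)\le\phi(u)+\ip{\bar q}{Au-b}+C\|u-\bar x\|^2+C\delta_i\qquad\forall u\in\cH .
\end{equation}
\end{lemma}

\begin{proof}
The first three claims follow from Proposition~\ref{prop:stable}(a), the identity $A\bar x-b=(p^{i+T}-p^i)/(cT)$, and the convexity of $\|\cdot\|^2$.

Let $\operatorname{avg}$ denote the average over $k=i+1,\ldots,i+T$. Averaging Lemma~\ref{lem:fejer} and using $\|M\|\lesssim T$, we get
\[
\operatorname{avg}\phi(x^k)\le\phi(u)+\ip{\bar q}{Au-b}+C\|x^i-u\|^2+C\operatorname{avg}\|x^k-u\|^2+\frac C{cT}.
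\]
We have $\operatorname{avg}\|x^k-\bar x\|^2\le\Omega_i$. Hence both quadratic terms are $\lesssim\|u-\bar x\|^2+\Omega_i$, and \eqref{jensen} gives $\phi(\bar x)\le\operatorname{avg}\phi(x^k)+\frac\mu2\Omega_i$. This proves \eqref{cert}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
By Lemma~\ref{lem:amplitude}, the average of the $\delta_i$ is $\lesssim\Gamma$, and so is their minimum. It therefore suffices to prove the estimates for an arbitrary window $i$, with $\delta_i$ in place of $\Gamma$.

(a) Lemma~\ref{lem:slater}(b) gives a feasible $x'\in\cH$ with $\|x'-\bar x\|\lesssim1/(cT)$. Let $\chi$ be $\phi$ plus the indicator of $\{u:Au=b\}$. Since $\phi$ is Lipschitz on $\cH$, inequality \eqref{cert} gives
\[
\chi(x')\le\chi(u)+C\|u-x'\|^2+C\delta_i\qquad\forall u .
\]
Let $\hat x$ minimize $\chi+\frac{\gamma'}2\|\cdot-x'\|^2$, where $\gamma':=2\mu+1$. Lemma~\ref{lem:prox} gives $\|\hat x-x'\|^2\lesssim\delta_i$. The subdifferential sum rule applies by (A3), and yields $\gamma'(x'-\hat x)\in\partial\phi(\hat x)+A^*(\R^l)$. Thus
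\[
\cS(x^i)\le\|x^i-\hat x\|+\gamma'\|x'-\hat x\|\lesssim\sqrt{\delta_i}.
\]

(b) Now let $\chi(u):=h(u)+\ip{\nabla f(\bar x)+A^*\bar q}{u-\bar x}$. By (A2) and Lemma~\ref{lem:window}, we have $\chi(\bar x)\le\chi(u)+C\|u-\bar x\|^2+C\delta_i$ for all $u$. Lemma~\ref{lem:prox} gives
\begin{equation}\label{gap}
\tfrac\gamma2\|z-\bar x\|^2\le\chi(\bar x)-\chi(z)\lesssim\delta_i .
\end{equation}
The optimality condition for $z$ is
\[
g:=\gamma(\bar x-z)-\nabla f(\bar x)-A^*\bar q\in\partial h(z).
\]
This proves the first inequality in (b). The middle expression in (b) is at most $(L+\gamma+\|A\|)\|z-\bar x\|+\|A\bar x-b\|\lesssim\sqrt{\delta_i}$.

(c) If $h$ is convex, then $g\in\partial_\varepsilon h(\bar x)$ for
\[
\varepsilon:=h(\bar x)-h(z)-\ip{g}{\bar x-z}=\chi(\bar x)-\chi(z)-\gamma\|z-\bar x\|^2 .
\]
Apply \eqref{gap} and Lemma~\ref{lem:window}.
\end{proof}

\section{Proof of Theorem~\ref{thm:lower}}\label{sec:lower}

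In this section $c\ge1$ and $\tau\ge0$ are arbitrary, and
\[
T:=c+\tau .
\]
All implied constants are absolute, and $a\asymp a'$ means $a\lesssim a'\lesssim a$. Auxiliary letters from Sections~\ref{sec:prop} and~\ref{sec:upper} are reused.

We exhibit two obstructions. A rotating orbit forces $T$ to be large, and a chain instance shows that the method then needs $\Omega(T\epsilon^{-2})$ iterations. Each construction uses two or three \emph{active} blocks, numbered in their update order. Every other block is a scalar in $[-1,1]$ with zero objective and its own constraint $x_t=0$. Such a block stays at zero if it starts there, and we omit it from the notation.

We prescribe the rotating orbit first and then build an objective that generates it. Cycles are used in a similar way for the heavy-ball method in \cite{GTD}.

\begin{lemma}[Rotating orbits]\label{lem:rotate}
Let $\alpha=1$, or let $J\ge3$ and $\alpha=c^2/T$. There is a normalized instance, convex in the second case, with a trajectory such that $p^0=0$ and
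\[
\cS(x)^2\gtrsim\min\{1,\alpha\}\frac{\alpha}{cT}\quad\forall x\in\conv\{x^k:k\ge0\},\qquad\cR(x^k,p^k)^2\gtrsim\frac\alpha c\quad\forall k\ge0 .
\]
\end{lemma}

\begin{proof}
It suffices to construct a trajectory with $\|p^0\|\lesssim1$. Indeed, adding $\ip{p^0}{Ax}$ to $f$ and subtracting $p^0$ from every multiplier preserves the primal iterates and both measures.

For the first choice of $\alpha$, take two active blocks, either in one group (case I) or in different groups (case II). For the second choice, take three active blocks in different groups (case III). In all cases $\alpha\le c\le T$.

Identify $\CC$ with $\R^2$. Write $x_t=(\xi_t,s_t)$, with $\xi_t=(y_t,z_t)\in\CC^2$ and $s_t\in\R$. The constraints are
\begin{equation}\label{rows}
\sum_ty_t=0,\qquad z_t=0\ \text{ for each }t,\qquad s_t-s_{t+1}=0\ \text{ for consecutive blocks}.
\end{equation}
This fixed operator $A$ is surjective, and $A_t^*A_t\succeq I$.

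\emph{Step 1: the orbit.} For small absolute constants $\theta,\theta_1\in(0,1)$, to be chosen in this order, set
\[
\omega:=\theta\sqrt{\alpha/T},\qquad\delta:=1-e^{-\ii\omega},\qquad r:=\frac{\theta_1}{\sqrt{cT}},\qquad\ell:=r\sqrt\alpha .
\]
Then $\omega\le\theta$, $T\omega^2=\theta^2\alpha$ and $\delta=\ii\omega+\cO(\omega^2)$. Define complex numbers $\pi_0$ and $u_t$ by
\[
\begin{array}{c|cccc}
\text{case}&\pi_0&u_1&u_2&u_3\\\hline
\text{I}&0&-1&1&\\
\text{II}&\ii c\omega/2&-1+\delta\pi_0/c&1&\\
\text{III}&c\omega/4&-(1-\ii)/2+\delta\pi_0/c&1&-(1+\ii)/2
\end{array}
\]
In each case $c\sum_tu_t=\delta\pi_0$. For numbers $\sigma_t>0$ chosen in Step 2, let
\[
y_t^k:=ru_te^{\ii\omega k},\qquad z_t^k:=\sigma_ty_t^k,\qquad s_t^k:=\ell .
\]
Let the components of $p^k$ for the three kinds of constraints in \eqref{rows} be $r\pi_0e^{\ii\omega k}$, $cz_t^k/\delta$ and $0$. Then $\Delta p^k=\delta p^k=cAx^k$, which is \eqref{pstep}.

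For a separable objective $\phi=\sum_t\phi_t$, the optimality condition of \eqref{xstep} is \eqref{incl} with $e^k=0$. Along the orbit, it reads
\begin{equation}\label{need}
g_t^k:=(\zeta_ty_t^k,\ \zeta_0z_t^k,\ 0)\in\partial\phi_t(x_t^k),
\end{equation}
where
\[
\zeta_t:=\frac{-\pi_0+c\delta\sum_{j\in\cP(t)}u_j}{u_t}-\tau\delta\quad(t\ge1),\qquad\zeta_0:=-\frac c\delta-\tau\delta .
\]

\emph{Step 2: the choice of $\sigma_t$.} Substituting the table gives, up to errors $\cO(T\omega^2)$,
\[
\zeta_t=-\ii T\omega\ \ \text{(I)},\qquad
\zeta_t=-\ii\Bigl(\tau+\frac c2\Bigr)\omega\ \ \text{(II)},\qquad
\zeta_t=\frac{c\omega}4-\ii\Bigl(\tau+\frac{(4-t)c}4\Bigr)\omega\ \ \text{(III)}.
\]
In case III we used $1/u_3=-(1-\ii)$ and $1/u_1=-(1+\ii)+\cO(\omega^2)$. The positive real part $c\omega/4=\theta\alpha/4$ is the effect of the third group.

For small $\theta$, we have $-\operatorname{Im}\zeta_t\asymp T\omega$ in all cases. Since $1/\delta=\frac12-\frac\ii2\cot(\omega/2)$ and $\tau\omega^2\le\theta^2c$, we also have $\operatorname{Im}\zeta_0\asymp c/\omega$ and $|\operatorname{Re}\zeta_0|\lesssim c$. Define
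\[
\sigma_t^2:=-\frac{\operatorname{Im}\zeta_t}{\operatorname{Im}\zeta_0}\asymp\frac{\theta^2\alpha}c,\qquad\gamma_t:=\frac{\zeta_t+\sigma_t^2\zeta_0}{1+\sigma_t^2}.
\]
Then $\gamma_t$ is real. Moreover, $(1+\sigma_t^2)\gamma_t$ equals $\cO(\theta^2)$ in cases I and II, and $\theta\alpha/4+\cO(\theta^2\alpha)$ in case III.

Set $m_0:=1/2$ in cases I and II, and $m_0:=0$ in case III. Fix $\theta$ so small that $\sigma_t\le1$ and
\[
\beta_t:=\gamma_t+m_0\asymp\alpha .
\]
From here on, implied constants may depend on this fixed $\theta$, but not on $\theta_1$.

\emph{Step 3: the objective.} Let $V_t$ be the complex line spanned by $(1,\sigma_t)$. Then $\xi_t^k\in V_t$, and $\varrho_t:=\|\xi_t^k\|\asymp r$ does not depend on $k$. Define a closed convex cone and a function on the unit ball by
\begin{align*}
\mathcal K_t&:=\{(\xi,s):\xi\in V_t,\ \|\xi\|\le\varrho_ts/\ell\},\\
\phi_t(\xi,s)&:=\dist\bigl((\xi,s),\mathcal K_t\bigr)+\frac{\beta_t\varrho_t^2}{\ell}s-\frac{m_0}2\|\xi\|^2 .
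\end{align*}
The distance term and the indicator of the ball form $h_t$. The other two terms belong to $f$. Since $\beta_t\varrho_t^2/\ell\asymp\ell$ and $r,\ell\le\theta_1$, the instance is normalized. For small $\theta_1$, each $x_t^k$ has norm at most $1/2$.

By the definition of $\gamma_t$, the orthogonal projection of $(\zeta_ty_t^k,\zeta_0z_t^k)$ onto $V_t$ is $\gamma_t\xi_t^k$. Hence $g_t^k=(\gamma_t\xi_t^k+n_t^k,0)$ with $n_t^k\perp V_t$. Subtracting the gradient of the smooth part of $\phi_t$ from $g_t^k$ leaves
\[
\hat g_t^k:=\bigl(\beta_t\xi_t^k+n_t^k,\ -\beta_t\varrho_t^2/\ell\bigr).
\]
For $(\xi,s)\in\mathcal K_t$, we have $\ip{\hat g_t^k}{(\xi,s)}\le\beta_t\varrho_t(\|\xi\|-\varrho_ts/\ell)\le0$, with equality at $x_t^k$. So $\hat g_t^k$ is normal to $\mathcal K_t$ at $x_t^k$. Its norm satisfies
\[
\|\hat g_t^k\|\lesssim r\Bigl(T\omega+\frac{\sigma_tc}\omega+1\Bigr)+\ell\lesssim r\sqrt{cT}=\theta_1 .
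\]
For small $\theta_1$ this norm is at most one, so $\hat g_t^k$ is a subgradient of $\dist(\cdot,\mathcal K_t)$ at $x_t^k$. This proves \eqref{need}. The subproblems are strongly convex, so the orbit is the trajectory of the method. Its multipliers satisfy $\|p^k\|\asymp r\sqrt{cT}=\theta_1$.

\emph{Step 4: the bound on $\cS$.} Let $x$ be a convex combination of the iterates, so that $s_t=\ell$ and $\|\xi_t\|\lesssim r$. Let $\hat x$ be feasible with $\|\hat x-x\|\le\ell/2$. Then $\hat z_t=0$, $\hat s_t\ge\ell/2$ and $\|\hat x\|\lesssim r+\ell$, and $\hat x$ is interior to $\cH$.

Take $v\in\partial\phi(\hat x)+A^*(\R^l)$. The distance to a cone is positively homogeneous, so $\lambda\mapsto\phi(\lambda\hat x)$ is differentiable at $1$. By \eqref{wc} and $A\hat x=0$, its derivative equals $\ip{v}{\hat x}$. That is,
\[
\ip{v}{\hat x}=\sum_t\Bigl[\dist(\hat x_t,\mathcal K_t)-m_0|\hat y_t|^2+\frac{\beta_t\varrho_t^2}\ell\hat s_t\Bigr].
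\]
We claim that $\dist(\hat x_t,\mathcal K_t)\ge m_0|\hat y_t|^2$. This is trivial in case III. In cases I and II, we have $|\hat y_t|\lesssim r\le\theta_1/\sqrt c$ and $\sigma_t\asymp1/\sqrt c$. Hence $|\hat y_t|\le\sigma_t$ for small $\theta_1$, and
\[
\dist(\hat x_t,\mathcal K_t)\ge\dist\bigl((\hat y_t,0),V_t\bigr)=\frac{\sigma_t|\hat y_t|}{\sqrt{1+\sigma_t^2}}\ge\frac{|\hat y_t|^2}2 .
\]
It follows that $\ip{v}{\hat x}\gtrsim\ell^2$, and so $\|v\|\gtrsim\ell^2/(r+\ell)$. Feasible points farther than $\ell/2$ from $x$ contribute at least $\ell/2$ in \eqref{def:S}. Therefore $\cS(x)\gtrsim\ell\min\{1,\sqrt\alpha\}$.

\emph{Step 5: the bound on $\cR$.} The objective is invariant under the rotations $\xi_t\mapsto e^{\ii\lambda}\xi_t$. By \eqref{wc}, every element of $\partial\phi(x^k)$ is thus orthogonal to the vector $w$ with blocks $(\ii\xi_t^k,0)$. Moreover, $Aw=\ii\delta p^k/c$ and $\operatorname{Re}(\ii\delta)=-\sin\omega$. Consequently,
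\[
\cR(x^k,p^k)\ge\frac{|\ip{p^k}{Aw}|}{\|w\|}=\frac{\|p^k\|^2\sin\omega}{c\|w\|}\gtrsim rT\omega\asymp\theta_1\sqrt{\frac\alpha c}.
\]
Fixing $\theta_1$ completes the proof.
\end{proof}

The second construction is a variant of the chain function of Carmon, Duchi, Hinder and Sidford \cite{CDHS}. We divide it between two blocks so that the ADMM reduces exactly to the proximal point method.

\begin{lemma}[Slow progress]\label{lem:chain}
For every integer $n_1\ge1$, there is a normalized instance whose trajectory from $(x^0,p^0)=(0,0)$ is feasible and satisfies $\cS(x)\gtrsim n_1^{-1/2}$ for all $x\in\conv\{x^k:k\le n_1T\}$.
\end{lemma}

\begin{proof}
Fix a $C^2$ function $\psi$ with $\psi=0$ on $(-\infty,1]$, $\psi=1$ on $[2,\infty)$, and $\psi'>0$ on $(1,2)$. Let $\tilde\psi(s):=\psi((s+7)/5)$, whose derivative is positive exactly on $(-2,3)$. With the convention $u_0:=2$, define
\[
\Phi(u):=-\theta_2\sum_{j=1}^{n_1}\psi(u_{j-1})\tilde\psi(u_j),\qquad u\in\R^{n_1}.
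\]
The Hessian of $\Phi$ is tridiagonal with entries $\cO(\theta_2)$. We can thus choose an absolute $\theta_2>0$ such that $\nabla\Phi$ is $\frac12$-Lipschitz and $-\frac12\le\partial_j\Phi\le0$. We use two further properties.
\begin{itemize}
\item[(i)] $\partial_j\Phi(u)=0$ if $u_j\ge3$, or if $\max\{u_{j-1},u_j\}\le1$.
\item[(ii)] If $u_j\ge-1$ for all $j$ and $u_{n_1}<2$, then $\|\nabla\Phi(u)\|\ge\theta_2\min_{[-1,2]}\tilde\psi'>0$.
\end{itemize}
Property (i) is immediate. For (ii), consider $\partial_j\Phi(u)$ at the first index $j$ with $u_j<2$, where $\psi(u_{j-1})=1$.

Let $u^0:=0$, and let $u^k$ be the unique solution of $u^k=u^{k-1}-\nabla\Phi(u^k)/T$. Each coordinate is nondecreasing and grows by at most $1/(2T)\le1/2$ per step. By (i), it stays in $[0,3]$.

Let $k_j$ be the first $k$ with $u_j^k>1$, or $\infty$ if there is none. Then $k_1>2T$. For $j\ge2$, property (i) and induction give $u_j^k=0$ for all $k<k_{j-1}$. Hence $k_j\ge k_{j-1}+2T-1\ge k_{j-1}+T$. It follows that $u_{n_1}^k\le1$ for all $k\le n_1T$.

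Let $a:=1/(6\sqrt{n_1})$. Take two active blocks with the constraint $x_1-x_2=0$, and let $h_1,h_2$ be indicators of unit balls. Set
\[
f(x):=a^2\Phi(x_1/a)+\vartheta a^2\Phi(x_2/a),
\]
where $\vartheta:=1$ if the blocks are in the same group, and $\vartheta:=\tau/T$ otherwise. This instance is normalized.

We claim that $x_1^k=x_2^k=au^k$ and $p^k=0$. These points have norm at most $1/2$, so the balls are inactive. The optimality condition for the first block is $\nabla\Phi(u^k)+T\Delta u^k=0$. For the second block it is the same equation if the groups coincide, and $\vartheta\nabla\Phi(u^k)+\tau\Delta u^k=0$ otherwise. All these equations hold, which proves the claim.

Finally, let $\hat x=(a\hat u,a\hat u)$ be within $a/2$ of $\conv\{x^k:k\le n_1T\}$. Then $\hat x$ is interior to $\cH$, and (ii) applies to $\hat u$. The two blocks of any $v\in\partial\phi(\hat x)+A^*(\R^l)$ add up to $(1+\vartheta)a\nabla\Phi(\hat u)$. Hence $\|v\|\gtrsim a$, and the lemma follows.
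\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Apply Lemma~\ref{lem:chain} with $n_1$ a small multiple of $\epsilon^{-2}$. Since $\cR(x,p)\ge\cS(x)$ for feasible $x$, both criteria then fail for $\Omega(T\epsilon^{-2})$ iterations. It remains to bound $T$ from below.

(a) If an instance from Lemma~\ref{lem:rotate} has $\cS>\epsilon$ on the convex hull of its whole trajectory, we are done. Otherwise, the choice $\alpha=1$ gives
\[
\frac1{cT}\lesssim\epsilon^2 .
\]
Since $c\le T$, this implies $T\gtrsim\epsilon^{-1}$, which proves (a) for $J\le2$. If $J\ge3$, we also have
\[
\frac c{T^2}=\frac{c^2/T}{cT}\lesssim\epsilon^2 .
\]
This follows from Lemma~\ref{lem:rotate} if $c^2/T\ge1$, and from the previous bound if $c^2/T<1$. Multiplying the two bounds gives $T^{-3}\lesssim\epsilon^4$. Hence $T\epsilon^{-2}\gtrsim\epsilon^{-10/3}$.

(b) In the same way, either a rotating orbit proves the claim, or $1/c\lesssim\epsilon^2$ and, when $J\ge3$, also $c/T\lesssim\epsilon^2$. Thus $T\gtrsim\epsilon^{-2}$ for every order, and $T\gtrsim\epsilon^{-4}$ when $J\ge3$.

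(c) Use the convex instance of Lemma~\ref{lem:rotate}.
\end{proof}

\section{Concluding Remarks}\label{sec:conclusion}

Under Slater's condition, the classical proximal ADMM solves weakly convex composite problems to any prescribed accuracy without safeguards on the multiplier. Its exact exponent depends only on whether there are at most two, or at least three, sequential groups. The results also cover two extensions proposed in \cite{MMS}, namely nonseparable smooth terms and grouped update orders.

Several questions remain. We have not optimized the dependence on the problem data, and the threshold $\bar c$ is likely to be conservative. The lower bounds assume a constant penalty parameter and a constant proximal weight common to all blocks, so they do not exclude gains from varying these parameters. It would also be useful to remove the compactness assumption.

\appendix
\section{Technical Details}\label{app}

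Part (a) of the first lemma is the Slater argument behind the multiplier estimates in \cite{KMM,KM,MGMS}. Part (b) is an error bound of the type proved by Robinson \cite{Rob}.

\begin{lemma}\label{lem:slater}
Assume (A1)--(A3), and let $x\in\cH$.
\begin{itemize}
\item[(a)] If $p\in A(\R^n)$ and $v\in\partial\phi(x)+A^*p$, then $\bar d\nu\|p\|+\ip{p}{Ax-b}\le D_\cH(G+\|v\|)$.
\item[(b)] There is $x'\in\cH$ with $Ax'=b$ and $\|x'-x\|\le D_\cH\|Ax-b\|/(\bar d\nu)$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) We may assume $p\ne0$. Let $g:=v-A^*p$ and $u:=x^\circ-\bar dA^*p/\|A^*p\|\in\cH$. Applying \eqref{wc} at $x+\lambda(u-x)$ and letting $\lambda\downarrow0$ gives $\ip{g}{u-x}\le G\|u-x\|$. Hence
\[
\bar d\|A^*p\|+\ip{p}{Ax-b}=\ip{A^*p}{x-u}=\ip{v}{x-u}+\ip{g}{u-x}\le D_\cH(\|v\|+G).
\]
Finally, $\|A^*p\|\ge\nu\|p\|$ because $p\in A(\R^n)$.

(b) We may assume $Ax\ne b$. Let $w$ be the least-norm solution of $Aw=Ax-b$, so that $\|w\|\le\|Ax-b\|/\nu$. Set $\lambda:=\|w\|/(\bar d+\|w\|)$ and $x':=(1-\lambda)x+\lambda(x^\circ-\bar dw/\|w\|)$. Then $x'\in\cH$, $Ax'=b$ and $\|x'-x\|\le\lambda D_\cH\le D_\cH\|w\|/\bar d$.
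\end{proof}

\begin{lemma}\label{lem:prox}
Let $\chi$ be proper, closed and $\mu'$-weakly convex, and let $\gamma>0$ satisfy $\gamma\ge2\mu'$. Suppose that, for some point $x$ and numbers $C'>0$ and $\delta\ge0$,
\[
\chi(x)\le\chi(u)+C'\|u-x\|^2+\delta\qquad\forall u .
\]
Then the minimizer $z$ of $\chi+\frac\gamma2\|\cdot-x\|^2$ satisfies
\[
\frac\gamma2\|z-x\|^2\le\chi(x)-\chi(z)\le4\max\Bigl\{1,\frac{8C'}\gamma\Bigr\}\delta .
\]
\end{lemma}

\begin{proof}
Let $a:=\chi(x)-\chi(z)$. The first inequality follows from the definition of $z$. Set $\lambda:=\min\{1,\gamma/(8C')\}$ and $u:=x+\lambda(z-x)$. By \eqref{jensen} and the first inequality,
\[
\chi(u)\le\chi(x)-\lambda a+\frac{\mu'\lambda}2\|z-x\|^2\le\chi(x)-\frac{\lambda a}2,\qquad C'\|u-x\|^2\le\frac{2C'\lambda^2a}\gamma\le\frac{\lambda a}4 .
\]
The hypothesis now gives $\lambda a/4\le\delta$.
\end{proof}

\end{document}
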